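\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1.}}{$\qed$\par\bigskip}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\begin{document}

\title{Fibre products of affine groups and simplicity; the orders of finite simple braces\thanks{{\em 2020 MSC:} Primary 16T25, 20D10, 20D45.
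\newline {\em Keywords:} Yang-Baxter equation, brace, simple, affine action, coprime action.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite simple left braces are building blocks for the finite involutive non-degenerate set-theoretic solutions of the Yang-Baxter equation. Bachiller, Ced\'o, Jespers and Okni\'nski asked for which primes $p,q$ and exponents $\alpha,\beta$ there is a simple left brace of order $p^\alpha q^\beta$. We answer this question completely for odd $p$ and $q$. For $p=2$ we answer it up to finitely many pairs $(\alpha,\beta)$ for each $q$. For any number of primes, we show that all exponents above linear bounds occur, where the known bounds were quadratic.
\end{abstract}

\section{Introduction}

Left braces go back to Rump's work \cite{Rump} on set-theoretic solutions of the Yang-Baxter equation. A left brace is an abelian group $(B,+)$ with a second group law such that each map $\lambda_x(y)=xy-x$ is additive. An ideal is a normal subgroup of $(B,\cdot)$ that is invariant under all $\lambda_x$, and $B\neq0$ is simple if it has no ideals other than $0$ and $B$. All finite involutive non-degenerate solutions can be recovered from finite left braces \cite{BCJ}, so one would like to know the simple ones and, to begin with, their orders.

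A simple left brace of prime power order has prime order \cite{Rump}. The first other examples are due to Bachiller \cite{B3}. In \cite[Theorem~3.6 and Section~4]{BCJO}, simple braces with any given set of at least two prime divisors were built as iterated matched products, for special exponents. Problem~5.2 of that paper asks for all orders of the form $p^\alpha q^\beta$. Further families appear in \cite{BCJO2,CJO2}. The strongest existence theorem that we know is that of Ced\'o, Jespers and Okni\'nski \cite{CJO}: the order $p_1^{m_1}\cdots p_s^{m_s}$ occurs, even with abelian multiplicative Sylow subgroups, once every $m_i$ exceeds a bound that is quadratic in the dimensions of certain orthogonal modules \cite[Remark~3.3]{CJO}.

Throughout, $p$ and $q$ are different primes, and
$$a=\mathrm{ord}_q(p),\quad b=\mathrm{ord}_p(q),\quad e=\lcm(2,a),\quad f=\lcm(2,b),\quad m=e/2,\quad n=\lcm(p,a),$$
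where $\mathrm{ord}_q(p)$ is the multiplicative order of $p$ modulo $q$. The known restrictions on the order $p^\alpha q^\beta$ of a simple brace are $\alpha\geq a$ and $\beta\geq b$ \cite{Smokt}, and $(\alpha,\beta)\neq(a,1),(1,b)$ \cite[Remark~5.3]{BCJO}. For $1\leq r\leq a$ put
$$c(r)=\begin{cases}
m+(r-m)p^m&\text{if } r>m,\\
r-1&\text{if } r\leq m,\ p\mid m \text{ and } r-1=up+v\\
&\quad\text{for some integers } u,v\geq0 \text{ with } u+v\leq m/p,\\
r&\text{otherwise.}\end{cases}$$
Our main result solves the problem for braces of odd order.

\begin{theorem}\label{main}
Let $p,q$ be odd and $\alpha,\beta\geq1$. There is a simple left brace of order $p^\alpha q^\beta$ if and only if one of the following holds, possibly after interchanging $(p,\alpha)$ and $(q,\beta)$.
\begin{enumerate}[{\rm (i)}]
\item $\alpha>e+a$ and $\beta>f+b$.
\item $\alpha=e+r$ with $1\leq r\leq a$, and either $\beta=fc(r)+1$ or $\beta>fc(r)+b$.
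\item $\beta\in\{b,2b\}$, and
\begin{itemize}
\item[] if $a$ is even: $\alpha=n+1$ or $\alpha>2n$;
\item[] if $a$ is odd: $\alpha=2n+1$, or $\alpha>3n$ and $\alpha\notin\{4n,4n-2,\dots,4n-p+3\}$.
\end{itemize}
\end{enumerate}
\end{theorem}

For instance, a simple left brace of order $3^\alpha\cdot13$, with $\alpha\geq 1$, exists exactly when $\alpha\in\{7,10,11\}$ or $\alpha\geq13$. For even orders our answer is not complete, but it leaves only finitely many cases open for each pair of primes.

\begin{theorem}\label{cofinite}
Let $p,q$ be any two different primes and $\alpha,\beta\geq1$. If there is a simple left brace of order $p^\alpha q^\beta$, then $\alpha=a$ or $\alpha\geq e$, and $\beta=b$ or $\beta\geq f$. Conversely, all but finitely many pairs $(\alpha,\beta)$ that satisfy these conditions occur.
\end{theorem}

\begin{theorem}\label{many}
Let $p_1,\dots,p_s$ be different primes, with $s\geq2$ and indices modulo $s$. Let $a_i=\mathrm{ord}_{p_{i-1}}(p_i)$ and $e_i=\lcm(2,a_i)$. Suppose that, for each $i$, either $m_i=e_i+1$, or $p_i$ is odd and $m_i>e_i+a_i$, or $p_i=2$ and $m_i>4e_i$. Then there is a simple left brace of order $p_1^{m_1}\cdots p_s^{m_s}$.
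\end{theorem}

In Section~\ref{fibre} we prove a simplicity criterion for fibre products of affine groups. It builds on the idea of a cycle of actions from \cite{BCJO}. Our basic tool for producing the factors is the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}, which extends a construction of Heged\H{u}s \cite{H} and was applied to simplicity in \cite{BCJO2,CJO}. Section~\ref{constr} contains all the constructions. Section~\ref{restr} proves the restrictions, except for the excluded values in (iii), which are treated in Section~\ref{except}. Standard facts on coprime action and on solvable groups are used without comment.

\section{Finite braces as fibre products and simplicity}\label{fibre}

We write an affine action of a group $G$ on an abelian group $P$ as $g(x)=\pi(g)+\lambda_g(x)$, and we put $g*x=\lambda_g(x)-x$. The group $P$ is a $G$-module via $\lambda$. A left brace is the same thing as a regular affine action (compare \cite{CR}), and its ideals are the normal subgroups $K$ whose orbit $K(0)$ is a submodule. For any transitive action, such a subgroup $K$ acts trivially on $P/K(0)$.

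\begin{definition}{\rm
A {\em $p$-model} over a finite group $C$ consists of a finite group $G$, an epimorphism $\varphi\colon G\to C$ whose kernel $N$ is a $p$-group, and a transitive affine action of $G$ on an abelian $p$-group $P$ whose stabilizers are $p'$-groups. Its {\em size} is $\log_p|P|$. It is {\em perfect} if $P$ has no nonzero trivial quotient module. It is {\em reduced} if no normal subgroup $1\neq K\leq N$ of $G$ has a submodule as its orbit $K(0)$. It is {\em good} if it is perfect, reduced and faithful.}
\end{definition}

If $C'\to C$ is an epimorphism whose kernel is a $p'$-group, then $G\times_CC'$ is a $p$-model over $C'$, called the pullback. It is perfect or reduced whenever $G$ is.

\begin{theorem}\label{glue}
Let $p_1,\dots,p_s$ be the prime divisors of $|C|$, with $s\geq2$, and assume $p_i^2\nmid|C|$ for $2\leq i\leq s$. For each $i$ modulo $s$, let $(G_i,P_i)$ be a perfect reduced $p_i$-model over $C$ such that the kernel of the action of $G_i$ on $P_i$ has order prime to $p_{i-1}$. Then $P_1\oplus\dots\oplus P_s$ is a simple left brace with multiplicative group $G=G_1\times_C\dots\times_CG_s$.
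\end{theorem}

\begin{proof}
The $p_i$-part of $|G|$ is that of $|G_i|$, namely $|P_i|$. The stabilizers of the points $0\in P_i$ have coprime indices in $G$. Hence $G$ acts regularly on the direct sum, and we get a left brace.

Let $I\neq0$ be an ideal, let $I_i=I\cap P_i$, and let $K_i$ be the image of $I$ in $G_i$, so that $K_i(0)=I_i$. Suppose $I_i\neq0$. Then $p_i$ divides $|\varphi(I)|$, since otherwise $K_i\cap\ker\varphi$ would still have orbit $I_i$, and the model is reduced. Therefore $K_{i+1}$ acts nontrivially on $P_{i+1}$. As it is normal, $I_{i+1}\neq0$. So all the $p_i$ divide $|\varphi(I)|$, and $C/\varphi(I)$ is a $p_1$-group.

Now $G_1$ acts on $P_1/I_1$ through a $p_1$-group. Since the model is perfect, $I_1=P_1$, and hence $\varphi(I)=C$. Then every $G_i$ acts on $P_i/I_i$ through a $p_i$-group, and so $I_i=P_i$.
\end{proof}

The next lemma is the asymmetric product of \cite{CCS} in the language of models; compare \cite[Section~3]{BCJO2}. We call the operation {\em inflation} by $T$.

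\begin{lemma}\label{inflate}
Let $(H,S)$ be a $p$-model over $C$, let $T$ be an $H$-module of $p$-power order, and let $\mu\colon T\times T\to S$ be symmetric, bi-additive, equivariant and non-degenerate. Give $P=T\times S$ the addition $(x,s)+(x',s')=(x+x',s+s'+\mu(x,x'))$, and put $t(x,s)=(x+t,s)$ and $h(x,s)=(hx,h(s))$ for $t\in T$, $h\in H$. Then $(T\rtimes H,P)$ is a $p$-model over $C$, with the following properties.
\begin{enumerate}[{\rm (a)}]
\item Every nonzero submodule $I$ meets $S$ nontrivially. If $I=K(0)$ with $K$ normal, then $(K\cap H)(0)=I\cap S$ and $\mu(K\cap T,T)\subseteq I$. In particular, the new model is reduced if $(H,S)$ is.
\item It is perfect if $T$ has no nonzero trivial quotient and $S$ is perfect or generated by $\mu(T,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda_t(x,s)=(x,s-\mu(t,x))$ and $\lambda_h(x,s)=(hx,\lambda_h(s))$, so the action is affine. Also $t*(x,s)=(0,-\mu(t,x))$ and $th(0)=(t,h(0))$. All assertions follow from these formulas.
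\end{proof}

\section{Constructions of simple braces}\label{constr}

Let $C=E\rtimes\langle\phi\rangle$, where $\phi$ has order $p$ and $E$ is a simple $\F_q\langle\phi\rangle$-module. In the {\em untwisted} case $E=\F_q$ and $C$ is cyclic. In the {\em twisted} case $E=\F_{q^b}$ and $\phi$ is multiplication by an element $\zeta$ of order $p$. Put $d=n$ in the twisted case with $p$ odd, and $d=a$ otherwise.

\begin{proposition}\label{models}
There is a good $p$-model over $C$ of size $\alpha$, with a nonzero vector fixed by all $\lambda_g$, in each of the following cases.
\begin{enumerate}[{\rm (a)}]
\item $p$ is odd, $a$ is even, and $\alpha=d+1$ or $\alpha>2d$.
\item $p$ and $a$ are odd, and $\alpha=2d+1$ or $\alpha>4d$.
\item $p$, $q$ and $a$ are odd and $3d<\alpha\leq4d$, where $\alpha\notin\{4d,4d-2,\dots,4d-p+3\}$ in the twisted case.
\item $p=2$, and $\alpha=e+1$ or $\alpha>4e$.
\item $q=2$, $C$ is untwisted and $\alpha\geq2$.
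\end{enumerate}
\end{proposition}

\begin{proof}
We first choose a commutative $\F_p$-algebra $L$ of dimension $d$ with an action of $\phi$, and an injective equivariant homomorphism $\omega\colon E\to L^*$. In the untwisted case let $L=\F_{p^a}$, with trivial action. In the twisted case with $p$ odd there are two possibilities. If $p\nmid a$, let $L=(\F_{p^a})^p$ with the cyclic shift, and let $\omega$ be formed by the $\phi$-conjugates of a nontrivial character of $E$. If $p\mid a$, then $b=1$, and we let $L=\F_{p^a}$, with $\phi$ acting as the field automorphism that raises $q$-th roots of unity to the power $\zeta$.

If $a$ is even, let $\LL=L$ with the involution $\bar x=x^{p^{a/2}}$. If $a$ is odd, let $\LL=L\times L$ with the exchange involution, and let $E$ act by $(\omega,\omega^{-1})$. In the twisted case with $p=2$, take the untwisted $\LL$ and let $\phi$ act as the involution.

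In all cases $\LL$ is a $C$-module without $E$-fixed vectors, and $x\bar x$ is $E$-invariant. Let $\LL_0$ be the fixed algebra of the involution, of dimension $d_0$. Then $\dim\LL=2d_0$. The $\langle\phi\rangle$-module $\LL_0$ is trivial or free, and $\phi$ permutes its simple ideals transitively. Fix a $\phi$-invariant unit $\iota\in\LL$ with $\bar\iota=-\iota$.

All models start as follows. Suppose that a $p$-group $H_0$ acts regularly and affinely on $S$, and that a linear action of $C$ on $S$ normalizes $H_0$. Let $\chi\colon H_0\to\F_p$ be a $C$-invariant epimorphism, and let $\epsilon\colon C\to\F_p$ have kernel $E$. Then
\begin{equation}\label{twist}
H=\{hc\in H_0\rtimes C\mid\chi(h)=\epsilon(c)\}
\end{equation}
is a $p$-model over $C$, with $N=\ker\chi$ and stabilizer $E$. It is faithful as soon as $E$ acts faithfully. In (1)--(3) below, $E$ acts trivially on $S$.

\step{(1)} Take $H_0=S=\F_p$, and inflate by $\LL$ with the polarization of $\Tr_{\LL_0/\F_p}(x\bar x)$. This gives a good model of size $2d_0+1$. The same inflation, with values in the span of a fixed vector of order $p$, increases the size of any of our models by $2d_0$. For (e), inflate $\F_p$ by $\F_p^{\alpha-1}$ with $E$ acting as $\pm1$.

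\step{(2)} Let $\rho$ be a $\phi$-endomorphism of $\LL_0$ with image $Y\neq0$; every rank is possible. Let $X=0$ or, if $p$ is odd, $X=\LL_0$. Put $S=X\oplus Y$ and $T=\LL^2$. An element $(t,u)$ of $H_0=X\times Y$ acts on $S$ and $T$ by
$$(\xi,\eta)\mapsto(\xi+t,\ \eta+u+\rho(2t\xi+t^2)),\qquad(x,y)\mapsto(x,\ y+(t+\iota u)x).$$
Let $\chi(t,u)=\ell(u)$, for a nonzero $\phi$-invariant functional $\ell$ on $Y$. Let $\mu$ be the polarization of $(x,y)\mapsto(x\bar x,\rho(x\bar y+\bar xy))$, omitting the first coordinate if $X=0$. It is equivariant and its values generate $S$. It is non-degenerate because $\ker\rho$, being $\phi$-invariant, contains no nonzero ideal. So the inflation is perfect.

Suppose that a normal subgroup $1\neq K\leq T\rtimes\ker\chi$ has a submodule $I$ as its orbit. By Lemma~\ref{inflate}, $K$ contains some $(t,u)\neq0$. Taking commutators with $T$, it contains $0\times(t+\iota u)\LL$ and the $\phi$-conjugates of this group. Hence $I\supseteq\mu(K\cap T,T)\supseteq Y$. But the orbit of $T\rtimes\ker\chi$ meets $Y$ only in $\ker\ell$. So the model is reduced.

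For odd $p$ this gives the sizes $4d_0+r$ with $1\leq r\leq2d_0$, and (a) and (b) follow from (1). For $p=2$, take the direct sum of two such sets of data, with $\chi$ nonzero on both summands. The same proof gives the sizes $4e+r$ with $2\leq r\leq e$, and (d) follows from (1).

\step{(3)} Now we prove (c). Let $0\neq\Delta\leq L$ be a $\phi$-submodule that admits a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$. Define $\rho\colon L\to\Delta$ by $\langle\rho(x),\delta\rangle=\Tr(x\delta)$. Put $S=\Delta\oplus\F_p$ and $T=L^3$, with $E$ acting on $T$ by $(\omega,\omega,\omega^{-1})$. An element $(\delta,z)$ of $H_0=\Delta\times\F_p$ acts by
$$(\xi,\eta)\mapsto(\xi+\delta,\ \eta+z+\langle\delta,\xi\rangle+\tfrac12\langle\delta,\delta\rangle),\qquad(x,y,w)\mapsto(x,y+\delta x,w).$$
Let $\chi(\delta,z)=z$, and let $\mu$ be the polarization of $(\rho(xw),\Tr(yw))$. It is non-degenerate since $\Delta$ contains a nonzero $\phi$-fixed element, which is a unit. Every nonzero submodule of the inflation contains $(0,1)\in S$, which is not in the orbit of $T\rtimes\ker\chi$. So we get a good model of size $3d+1+\dim\Delta$.

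In the untwisted case $\dim\Delta$ is arbitrary. In the twisted case $L$ is free of odd rank $d/p$. A Jordan block of odd size has a non-degenerate invariant symmetric form, so $\dim\Delta$ can be any sum of at most $d/p$ odd numbers not exceeding $p$. This gives all odd dimensions up to $d$ and all even dimensions up to $d-p$.

\step{(4)} It remains to reach the size $3d+1$. Let $S=L^3\oplus\F_p$, with $E$ acting by $(\omega,\omega^{-1},\omega^{-2},1)$. For $s,t\in L$ put
\begin{align*}
g_s(x,y,w,z)&=(x+s,\ y-2sw,\ w,\ z-\Tr(sy-s^2w)),\\
h_{s,t}(x,y,w,z)&=(x,\ y+s-tx,\ w+t,\ z-\Tr(sx)).
\end{align*}
These affine maps preserve $\chi=z+\Tr(xy+x^2w)$. In the coordinates $(x,y',w)$, where $y'=y+2xw$, they become $(x+s,y',w)$ and $(x,y'+s+tx,w+t)$. So they generate a Heisenberg group that is regular on each level set of $\chi$. Let $H_0$ be its product with the translations of $z$. Applying $h_{s,0}$, or $g_s$ at most twice, shows that every nonzero submodule contains $(0,0,0,1)$. Hence the model (\ref{twist}) is reduced. It is perfect because $E$ has no fixed vectors on $L^3$ and $(0,0,0,1)\in h_{s,0}*S$ for $s\neq0$.
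\end{proof}

\begin{proofof}{Theorem~\ref{many}}
Let $C$ be cyclic of order $p_1\cdots p_s$. Proposition~\ref{models} gives a good $p_i$-model of size $m_i$ over the cyclic group of order $p_{i-1}p_i$. Pull these models back to $C$ and apply Theorem~\ref{glue}.
\end{proofof}

We need one more family. Let $\LL$ be untwisted and $E=\langle\sigma\rangle$. For $t\geq1$ and a subspace $R\leq\LL$, let $P(t,R)=\LL^t\oplus\LL/R$ be the left brace with
$$\lambda_{(x,s)}(x',s')=(x',\ s'+x_1\bar x_1').$$
Then $\sigma$ is an automorphism of it, and $P(t,R)\rtimes\langle\sigma\rangle$ is a good $p$-model over itself.

\begin{proofof}{sufficiency in Theorem~\ref{main}}
Case (i) is part of Theorem~\ref{many}. In the other cases we give a good $p$-model and a good $q$-model over a group $C$ with $p^2\nmid|C|$ or $q^2\nmid|C|$, and apply Theorem~\ref{glue}.

For (iii), take the twisted group $C$ and the $p$-models of Proposition~\ref{models}. The action of $C$ on $E$ is a good $q$-model of size $b$. Inflating it by $\F_{q^b}$, with $\phi$ acting by the square root of $\zeta$ in $\langle\zeta\rangle$ and $\mu(x,x')=xx'$, gives size $2b$.

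Consider (ii), and assume first that $c(r)\neq r-1$. We construct a good $p$-model of size $e+r$ over a group $C=P_0\rtimes\langle\sigma\rangle$, where $P_0$ is a $p$-group.

If $r\leq m$, let $P_0=S=\F_p^r$ and $C=S\times\langle\sigma\rangle$. Inflate the action on $S$ by $\LL$, using the polarization of $\rho(x\bar x)$ for a surjection $\rho\colon\LL_0\to S$. Choose $r$ independent linear characters of $P_0$.

If $r>m$, then $a=2m$. Let $P_0$ be the multiplicative group of $P(1,R)$, where $R\leq\iota\LL_0$ has codimension $r$ in $\LL$. This group has exponent $p$, centre $\LL/R$ and commutator subgroup $\iota\LL_0/R$. It has $m$ independent $\sigma$-invariant linear characters, obtained from $(x,s)\mapsto s+\bar s-x\bar x$. Add $r-m$ irreducible representations whose central characters are independent on the commutator subgroup. These have degree $p^m$, because a nonzero $\sigma$-invariant alternating form on $\LL$ is non-degenerate. They are $\sigma$-stable. They extend to $C$ over $\F_{q^b}$, since every scalar has a unique $q$-th root.

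In both cases we have $\F_{q^b}C$-modules of total degree $c(r)$ that are nontrivial and irreducible on $P_0$ and jointly faithful on $P_0$. At least one of them is linear. Each such module $W$ gives an orthogonal $\F_qC$-module of dimension $f\dim W$. If $b$ is odd, take $W\oplus W^*$. If $b$ is even, take $W$ with the trace of its $P_0$-invariant Hermitian form. The element $\sigma$ scales this form by a $q$-th root of unity, and so preserves it.

One linear character gives a map from $C$ onto the cyclic group of order $pq$. Pull back the $q$-models of Proposition~\ref{models}, of sizes $f+1$ and $>f+b$, and inflate by the orthogonal modules attached to the other representations. This gives good $q$-models of sizes $fc(r)+1$ and $>fc(r)+b$.

Finally, let $c(r)=r-1=up+v$. Then $p\mid a$, $b=1$ and $f=2$. Take the twisted group $C_0=\F_q\rtimes\langle\phi\rangle$, for which $\LL_0$ is free of rank $m/p$. Let $S_0$ be the sum of $u$ free and $v$ trivial $\F_p\langle\phi\rangle$-modules. If $u+v<m/p$, put $S=S_0\oplus\F_p$. Otherwise $v\geq1$, and we obtain $S$ by enlarging one trivial summand to a Jordan block of size $2$. There is an equivariant surjection $\rho\colon\LL_0\to S$. Let $C$ be the group (\ref{twist}) formed from $H_0=S$, the group $C_0$ and $\ker\chi=S_0$. Regard it as a model over itself. Inflation by $\LL$, with the polarization of $\rho(x\bar x)$, gives a good $p$-model of size $e+r$.

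Here $C=\F_q\rtimes(S_0\rtimes C_p)$. Inducing or extending the characters in a permutation basis of the dual of $S_0$ gives an $\F_qC$-module $W$ of dimension $r-1$, faithful on $S_0$ and without $S_0$-fixed vectors. The group $C$ acts affinely on $\F_q$ through $C_0$, and the linear part is a character $w$ of order $p$. Inflate by $W\oplus(W^*\otimes w)$ and any number of copies of the square root of $w$ of order $p$. This gives good $q$-models of all sizes $>2(r-1)$.
\end{proofof}

\begin{proofof}{existence in Theorem~\ref{cofinite}}
For odd primes this follows from what was just proved. Let $p=2$. Parts (d) and (e) of Proposition~\ref{models} give all pairs with $\alpha>4e$ and $\beta\geq2$. For $\beta=1$, use the twisted group, which is dihedral, and its action on $\F_q$.

Now fix $\alpha$ with $\alpha=a$ or $\alpha\geq e$. Choose a brace $P$ of order $2^\alpha$ that is either the trivial brace $\F_{2^a}$ or some $P(t,R)$. Then $C=P\rtimes\langle\sigma\rangle$ is a good $2$-model over itself, and it maps onto $\F_{2^a}\rtimes\langle\sigma\rangle$. By part (b), with the primes interchanged, the latter group has good $q$-models of all sizes $>4q$. Pull them back to $C$ and inflate by the orthogonal module $[\F_qC,P]$, on which $P$ is faithful. By Theorem~\ref{glue}, all large $\beta$ occur.
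\end{proofof}

\section{Restrictions on the order of a simple brace}\label{restr}

From now on $B$ is a simple left brace of order $p^\alpha q^\beta$ with $\alpha,\beta\geq1$, and $G=(B,\cdot)$. The additive Sylow subgroups $P$ and $Q$ are also Sylow subgroups of $G$. The group $G$ acts affinely on $P\cong B/Q$, with stabilizer $Q$ and kernel $O_q(G)$. Bars denote images in $\bar G=G/O_q(G)$, and subgroups of $P$ are identified with their images. Since $B$ is simple, the module $P$ has no nonzero trivial quotient, $Q$ acts nontrivially on $P$, and the socle $\ker\lambda$ of $B$ is zero. Every statement has a mirror version with the primes interchanged.

Write $P=T\oplus S$, with $T=[P,Q]$ and $S=C_P(Q)$. As a subgroup of $G$, $S$ is the normalizer of $Q$ in $P$. A {\em $Q$-factor} is a composition factor for the action of $Q$. A {\em weight} is a linear character that occurs in one after extension of scalars to the algebraic closure $\F$ of $\F_p$. The {\em length} of a $p$-group is the logarithm of its order to base $p$. A nontrivial $Q$-factor has dimension divisible by $a$, and by $qa$ if $Q$ does not act on it through an abelian group.

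\begin{lemma}\label{dual}
Let $N\leq P$ and $E\trianglelefteq Q$ be such that $N$ and $N\bar E$ are normal in $\bar G$.
\begin{enumerate}[{\rm (a)}]
\item For a composition series $(P_i)$ of the module $P$, the map $\pi$ embeds $(N\cap P_i)/(N\cap P_{i-1})$ in $P_i/P_{i-1}$, compatibly with $Q$. The embedding is onto if $E$ acts nontrivially on $P_i/P_{i-1}$.
\item If $[P,E]$ is not a submodule, then $P$ has composition factors $W,W'$, with $E$ nontrivial on $W$ and trivial on $W'$, such that $\Hom(W,W')$ and $P$ have a common $Q$-factor.
\item If $N=O_p(G)$, $NE\trianglelefteq G$ and $[P,E]\neq0$, then $[P,E]$ is not a submodule. In particular $C_P(E)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $N$ acts trivially on composition factors, so $E$ acts on each of them either trivially or without fixed vectors. The embedding follows from the cocycle identity and $\pi(hgh^{-1})=\lambda_h\pi(g)$ for $h\in Q$. The normal subgroups $N$ and $N\bar E$ have the same orbits. So for $x\in P_i$ and $h\in E$ there is $g\in N$ with $g(x)=\lambda_h(x)$. Then $\pi(g)\equiv h*x$ modulo $P_{i-1}$, which gives surjectivity.

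(b) Consider adjacent factors $W$ above $W'$, with $E$ nontrivial on $W$ and trivial on $W'$. If $N$ acts trivially on this subquotient, then it splits and the two factors can be exchanged. If that is always possible, then $[P,E]$ is a submodule. Otherwise we get a nonzero $Q$-homomorphism $N\to\Hom(W,W')$, and (a) applies.

(c) Suppose $I=[P,E]$ is a submodule. The normal closure of $E$ acts trivially on $P/I$, so $[N,E]\subseteq I$. By (a), $I\subseteq N$, and hence $I=[I,E]\subseteq[N,E]$. So $I$ is normal in $G$, and it is a proper nonzero ideal, a contradiction.
\end{proof}

We shall also use the following fact. It holds because a unipotent matrix of degree $t+1$ and order at least $p^t$ requires $p^{t-1}\leq t$.
\begin{equation}\label{cyc}
\parbox{0.8\textwidth}{If $p$ is odd and a cyclic $p$-group acts transitively and affinely on $\F_p^t$, then $t\leq1$.}
\end{equation}

Suppose that $N\leq P$ and that $N$ and $N\bar Q$ are normal in $\bar G$. We then put
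$$N_0=[N,\bar Q],\qquad M=N_0\bar Q,\qquad D=N\cap S=C_N(\bar Q).$$
Thus $M$ is the normal closure of $\bar Q$, and it has no nontrivial $p$-quotient. Moreover $N=N_0D$, $\bar G=MS$ and $\bar G/N\bar Q\cong S/D$. Since $P$ has no trivial quotient, $T$ generates $P$ as an $M$-module.

\begin{lemma}\label{free}
{\rm (a)} Let $Q$ act on a $p$-group $A$ whose nontrivial $Q$-factors are pairwise non-isomorphic. Then $C_A(Q)$ centralizes $[A,Q]$.

{\rm (b)} In the above situation, suppose that the $Q$-factors of $T$ are pairwise non-isomorphic. Then $pP=0$, the group $D$ centralizes $M$ and acts on $P$ by translations, and $D\cap O_p(G)=1$. If $p$ is odd and $S/D$ is cyclic, then $|S/D|\leq p$.
\end{lemma}

\begin{proof}
(a) Let $Z$ be a minimal central $Q$-invariant subgroup of $A$ and let $y\in C_A(Q)$. By induction, $g\mapsto[y,g]$ is a $Q$-homomorphism $[A,Q]\to Z$, and it kills $Z\cap[A,Q]$. If it were nontrivial, then $Z$ would be a nontrivial $Q$-factor that also occurs in $A/Z$.

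(b) We have $pT=0$, so $pP=0$. By (a) and Lemma~\ref{dual}(a), $D$ centralizes $M$. It acts trivially on $T$, hence linearly trivially on $P$. Therefore $D\cap O_p(G)$ lies in the socle of $B$. The last assertion is (\ref{cyc}), applied to the action of $S/D$ on the additive group $S/D$.
\end{proof}

\begin{lemma}\label{small}
Let $q$ be odd, $\alpha\leq e+a$ and $(a,\alpha)\neq(1,3)$. Then $\bar Q$ is abelian, $O_p(\bar G)\bar Q\trianglelefteq\bar G$, and one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $S=0$, $a\mid\alpha$ and $PO_q(G)\trianglelefteq G$.
\item $\alpha=e+r$ and $|S|=p^r$, with $1\leq r\leq a$. The group $\bar Q$ is cyclic, and the weights of $T$ are $e$ distinct faithful characters $\omega^{\pm p^i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses give $\alpha<qa$, so $\bar Q$ is abelian. In the solvable group $\bar G/O_p(\bar G)$ the largest normal $q$-subgroup contains its centralizer, so it is a Sylow subgroup. Put $N=O_p(\bar G)$. If $S=0$, then $\bar G=N\bar Q$ and (a) holds.

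If $S\neq0$, then $T$ is not a submodule, since $P$ has no trivial quotient. By Lemma~\ref{dual}(b), $T$ has two mutually inverse weights $\omega^{\pm1}$. The characters $\omega^{\pm p^i}$ are all weights, and their number is a multiple of $e$. The length of $T$ is a multiple of $a$ and is less than $e+a$, so (b) holds.
\end{proof}

Lemma~\ref{small} shows that $\alpha<e$ implies $\alpha=a$; for $q=2$ this is obvious. This completes the proof of Theorem~\ref{cofinite}. From now on $p$ and $q$ are odd.

\begin{proposition}\label{caseii}
In case {\rm (b)} of Lemma~\ref{small}, either $\beta=fc(r)+1$ or $\beta>fc(r)+b$.
\end{proposition}

\begin{proof}
Let $N=O_p(\bar G)$. The group $S/D$ acts faithfully on the cyclic group $\bar Q$. So it is cyclic, and it permutes the $e$ weights freely. By Lemma~\ref{free}, $D$ is elementary abelian, is central in $N$ and acts faithfully on $Q$. Moreover, either $D=S$, or $|S:D|=p$ and $p\mid m$. Representations of $P$ will be taken over the algebraic closure of $\F_q$.

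\step{Step 1: $\beta>fd$, where $d$ is the least degree of a representation of $P$ that is faithful on $D$.}
We may assume $D\neq1$. Let $1\neq E\leq D$ be normal in $P$. Then $EO_q(G)\trianglelefteq G$. By the mirror version of Lemma~\ref{dual}, $Q$ has irreducible $P$-constituents $W,W'$ that contain mutually inverse nontrivial characters $\psi^{\pm1}$ of $E$. Say $\dim W\leq\dim W'$. The $f$ characters $\psi^{\pm q^i}$ are pairwise non-conjugate under the $p$-group $P$. So the Galois conjugates of $W$ and $W'$ include $f$ distinct constituents. All have degree at least $\dim W$, and all have the same kernel in $E$.

Start with $E=D$, and repeat the argument with this kernel until it is trivial. The modules $W$ so chosen are jointly faithful on $D$. We obtain distinct constituents, nontrivial on $D$, of total degree at least $fd$. Since $C_Q(D)\neq0$, the claim follows.

\step{Step 2: $d\geq c(r)$.}
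Let $W$ be faithful on $D$, of degree $d$. Put $D_1=N_0\cap D=N_0'\cap D$, and let $t=\dim D_1$.

Suppose that $a$ is even. Then $T$ is a simple $Q$-module. The module $P/C_P(M)$ has no trivial submodule or quotient, so $S=C_P(M)$. The rule $(\pi(g),x)\mapsto g*x$, for $g\in N_0$, defines an invariant pairing $T\times T\to S$ whose values generate $S$. Its antisymmetrization is the commutator map of $N_0$. Hence $S/D_1$ is a quotient of the $m$-dimensional space $(\mathrm{Sym}^2T)_Q$ of coinvariants, and $t\geq r-m$. A character of $D$ that is nontrivial on $D_1$ gives a non-degenerate alternating form on $T$. If it occurs in $W$, its multiplicity is therefore at least $p^m$. The characters of $D$ that occur in $W$ span the dual of $D$, so
\begin{equation}\label{degree}
d\geq\dim D+t(p^m-1).
\end{equation}
If $a$ is odd, then $r\leq m$ and $d\geq\dim D$.

In either case $d\geq c(r)$, unless $|S:D|=p$, the characters of $D$ in $W$ form a basis, and exactly $t=\max(0,r-m)$ of them are nontrivial on $D_1$. For odd $a$, note here that $d=\dim D$ forces $N$ to act on $W$ through an abelian group, so that $D_1=1$. Assume that we are in this remaining situation, where $d$ is one less than $r+t(p^m-1)$. Then $D/D_1$ is a permutation module for $S/D$, say with $u$ free and $v$ trivial summands.

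We claim that $S/D_1$ is a quotient of a free $\F_p[S/D]$-module of rank $m/p$. For even $a$, the module $(\mathrm{Sym}^2T)_Q$ is free because the weights are permuted freely. For odd $a$, choose a maximal submodule $I$ of $P$ and put $V=P/I$, so that $T\cong V\oplus V^*$. As $D_1=1$, the subgroup $K=N_0\cap I\cong V^*$ is central in $N_0$. Hence $k*\pi(g)=g*\pi(k)\in N_0*I$ for $k\in K$ and $g\in N_0$. The set $\pi(N_0)$ generates $P$, so $N_0$ acts linearly on $P/(N_0*I)$ through $N_0/K\cong V$. Since $(V\otimes V)_Q=0$ and $P$ has no trivial quotient, we get $S=N_0*I$. This is a quotient of the free module $(V\otimes V^*)_Q$, and the claim follows.

Counting fixed vectors now gives $u+v\leq m/p$. If $r>m$, then $up+v=m-1$, which is incompatible with this inequality. So $r\leq m$ and $r-1=up+v$, that is, $c(r)=r-1=d$.

\step{Step 3.}
We have shown that $\beta>fc(r)$, which is the assertion if $b=1$. Let $b>1$ and $\beta\leq fc(r)+b$. Then $p\nmid a$, so $D=S$ and $PO_q(G)\trianglelefteq G$. The length of $[Q,P]$ is a multiple of $b$ and is less than $\beta$. So it equals $fc(r)$, and by Step~1 the $P$-factors of $[Q,P]$ are pairwise non-isomorphic. Apply the mirror version of Lemma~\ref{free}(b) with the normal subgroup $O_q(G)$. It shows that $C_Q(P)\cap O_q(G)=1$. Hence $C_Q(P)\cong\bar Q$ is cyclic, and so has order $q$. Thus $\beta=fc(r)+1$.
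\end{proof}

Next we treat the mirror version of case (a) of Lemma~\ref{small}.

\begin{proposition}\label{caseiii}
Suppose that $\beta\leq f+b$, $(b,\beta)\neq(1,3)$ and $C_Q(P)=0$. Then condition {\rm (iii)} of Theorem~\ref{main} holds, or the mirror version of {\rm (ii)} holds.
\end{proposition}

\begin{proof}
Put $N=O_p(G)$. By Lemma~\ref{small}, $\beta\in\{b,2b,3b\}$, the group $P/N$ is abelian and $NQ\trianglelefteq G$. Also $P/N$ has no fixed points on $NQ/N\cong Q$. By Glauberman's correspondence \cite[Theorem~13.1]{Isaacs}, the invariant irreducible characters of $Q$ correspond to those of the fixed subgroup. So $P$ fixes no nontrivial irreducible character of $Q$.

Let $\Gamma$ be the abelian group of permutations of these characters generated by $P/N$ and the Frobenius map of $\F$. It permutes the constituents of $T$, and its orbits have length divisible by $n$. If $a$ is odd, then $|\Gamma|$ is odd, so no orbit is self-dual. By Lemma~\ref{dual}, $S\neq0$ and some orbit $\Omega$ occurs in $T$ together with its dual. Hence the length of $T$ is a multiple of $n$ that is at least $e'=\lcm(2,n)$, and $\alpha>e'$.

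If $\beta=3b$, then $b\geq3$ is odd and $p\nmid a$. So $\alpha>pe\geq be+a$, and the mirror version of (ii) holds with $r=b$. Assume from now on that $\beta\leq2b$.

We claim that $O_p(\bar G)=N$. Otherwise $E=O_p(\bar G)$, viewed in $P$, acts nontrivially on $Q$, and $EO_q(G)\trianglelefteq G$. By Lemma~\ref{dual}, $Q$ has $P$-weights $\psi,\psi'$ that are nontrivial on $E$, and such that $\psi\psi'$ is a weight trivial on $E$. Then $Q$ has exactly two $P$-factors, both of dimension $b$, and $\psi'=\psi^{q^i}$ for some $i$. It follows that $p\mid q^i+1$, and so $b\mid2i$. The order of $\psi$ divides $q^b-1$ and is prime to $q^i-1$, so it divides $q^i+1$. Thus $\psi\psi'=1$, contrary to $C_Q(P)=0$. This proves the claim. In particular, $P/N\cong S/D$ acts faithfully on $\bar Q$.

On an orbit of length $n$, the group $\Gamma$ induces a regular group of order $n$ that contains an element of order $a$. Its Sylow $p$-subgroup is therefore cyclic. Now suppose that $T$ has length $e'$, as it must if $\alpha\leq e'+n$. Then $T$ consists of distinct linear characters, namely those in $\Omega\cup\Omega^{-1}$, with $|\Omega|=n$. So $S/D$ is cyclic. Lemma~\ref{free} gives $D=1$ and $|S|=p$, that is, $\alpha=e'+1$.

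It remains to exclude $\alpha\in\{4n,4n-2,\dots,4n-p+3\}$ for odd $a$. This is done in Section~\ref{except}.
\end{proof}

\begin{proofof}{necessity in Theorem~\ref{main}}
If (i) fails, we may assume that $\alpha\leq e+a$. Suppose that $(a,\alpha)=(1,3)$. Then $b>1$, and either $\beta>f+b$, so that (ii) holds, or we may interchange the primes. So we may assume that Lemma~\ref{small} applies. Now use Proposition~\ref{caseii}, or the mirror version of Proposition~\ref{caseiii}.
\end{proofof}

\section{The exceptional exponents}\label{except}

We keep the notation of the proof of Proposition~\ref{caseiii}, with $a$ odd and $\beta\leq2b$. Suppose that
$$\alpha=3n+r,\qquad r\text{ odd},\qquad n-p+3\leq r\leq n.$$
We shall reach a contradiction. Steps 1--5 below show that $M$ acts trivially on $S$ and determine how $D$ acts. Step~6 then finds an invariant symmetric form that is ruled out by parity.

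The length of $T$ must be $3n$. So its constituents form three orbits $\Omega,\Omega^{-1},\Omega'$, each consisting of $n$ linear characters. If $\Omega'\neq\Omega^{\pm1}$, then $D=1$ by Lemma~\ref{free}, and $S$ embeds in a product of two cyclic groups of order $n$. This is impossible, since the $p$-adic valuation of $n^2$ is less than $n-p+3$. So we may assume that $\Omega'=\Omega$. Then $S/D$ is cyclic, of order $p^j$ dividing $n$, with $j\geq1$, and $D$ has length $r-j$, where $2\leq r-j<n$.

From now on $G$ and $Q$ stand for $\bar G$ and $\bar Q$. A composition factor or chief factor of $G$ is called {\em nontrivial} if $Q$ acts nontrivially on it. Each of $P$ and $N_0$ has three nontrivial factors: two of {\em type $V$}, with weights $\Omega$, and one of {\em type $U$}, with weights $\Omega^{-1}$. There is no nonzero $Q$-invariant pairing between factors of the same type. The set $\pi(N_0)$ generates $P$. Since $N=O_p(B,\cdot)$, simplicity gives:
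\begin{itemize}
\item[(R)] No normal subgroup $1\neq K\leq N$ has a submodule as its orbit $K(0)$. In particular, no element $\neq1$ of $N$ is a translation, and so $C_D(M)$ acts faithfully on $T$.
\end{itemize}

We write $A_1|A_2|\cdots$ for a subquotient of $P$ with the given layers, from the top down. Suppose that $g$ and $h$ are linearly trivial on the layers. For three layers, and for an affine action on two layers, respectively, we have
\begin{align}
[g,h]*x&=g*(h*x)-h*(g*x),\label{C1}\\
\pi([g,h])&=g*\pi(h)-h*\pi(g).\label{C2}
\end{align}
Also $g*\pi(h)=h*\pi(g)$ whenever $g$ and $h$ commute. The terms in these formulas are additive in each variable, and we extend scalars to $\F$ in order to evaluate them on weight vectors. Vanishing on given weight spaces is preserved by $\Gamma$, which is regular on $\Omega$. We refer to this as {\em symmetry}.

\begin{lemma}\label{transl}
Let $K\leq N_0$ be normal in $G$, with $K=[K,M]$ and at most one nontrivial factor. Then $[K,N_0]\leq C_D(M)$. If $K$ acts trivially on $P/P_1$, and $P_1/P_2$ is a nontrivial simple module, then $K$ acts on $P/P_2$ by translations.
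\end{lemma}

\begin{proof}
The nontrivial factor lies in $K/[K,N_0]$. So the normal subgroup $[K,N_0]$ is centralized by $Q$, and hence by $M$. For $k\in K$ and $g\in N_0$ we have $\pi(g^{-1}kgk^{-1})=k*\pi(g)$ in $P/P_2$. This vector is $Q$-fixed and lies in $P_1/P_2$, so it is zero.
\end{proof}

\begin{lemma}\label{diag}
Let $K\leq H\leq N_0$ be normal in $G$, and let $H$ be linearly trivial on the layers of $A_1|X|W$. Assume that $A_1$ has no trivial factors, $Q$ is trivial on $X$, and $W$ is nontrivial and simple. Assume also that $H$ moves every nonzero element of $X$ in $X|W$, and that $[H',Q]$ is linearly trivial on $A_1|X|W$. Then the subspace $K*A_1$ of $X$ is zero or has dimension at least $n$.
\end{lemma}

\begin{proof}
Let $x=k*w\neq0$, where $w$ and $k$ have weights $i$ and $i^{-1}$. Let $g$ have weight $l\neq i^{\pm1}$. Then $g*w=0$ in $X$, so $g*x=[g,k]*w$ by (\ref{C1}). This is zero, because commutators preserve weights. Thus $x$ is moved by exactly one of the $n$ weights of $W$. By symmetry, we get $n$ independent vectors.
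\end{proof}

Put $Y=C_P(M)$ and $X=S/Y$. The module $P/Y$ has no nonzero $M$-fixed vectors. Let $I$ be a submodule that is minimal among those with a nontrivial factor. It has exactly one such factor $W$, it is generated by $I\cap T$, and $I\cap S=N_0*I\subseteq Y$. We choose $W$ of type $V$ if possible. Put $A=P/(I+Y)$.

\step{Step 1: $I+S$ is a submodule.}
Otherwise $A/C_A(M)=W_1|X_1|W_2$, where $X_1=N_0*W_1\neq0$ and $N_0$ moves every nonzero element of $X_1$. The map $\pi\colon N_0\to W_1$ and the pairing of $N_0$ with $W_1$ show that $N_0/N_0'$ has factors of both types. So $[N_0',M]$ has at most one nontrivial factor. It acts trivially on $W_1|X_1$. By Lemmas~\ref{transl} and~\ref{diag}, $\dim X_1\geq n$. The kernel $N_1$ of $N_0\to W_1$ satisfies $N_1*W_1=X_1$, so $\pi([N_1,N_0])=X_1$ by (\ref{C2}). Hence $|D|\geq p^n$, a contradiction.

\medskip
So $A=A_0|X$, where $A_0=P/(I+S)$ has two factors, both nontrivial. Put $H=[N\cap(I+S),Q]$. Then $N\cap(I+S)=HD$, the set $\pi(H)$ lies in $I$ and maps onto $W$, and $D$ centralizes $H$ by Lemma~\ref{free}(a). We record two facts.

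\begin{itemize}
\item[(F1)] Suppose $C_D(M)\neq1$. Then $W$ has type $V$, and $A_0$ has a quotient of type $V$. Moreover $y*P\subseteq I$ and $y*I=0$ for $y\in C_D(M)$.
\end{itemize}
Indeed, choose $y\neq1$ in $C_D(M)$ central in $S$. Then $x\mapsto y*x$ is a nonzero endomorphism of $P$. It commutes with $Q$ and is zero on composition factors. So on $T$ it maps the upper factor of type $V$ onto the lower one and kills the rest. Its image shows that $W$ has type $V$, and the other assertions follow from a composition series through $I$.

\begin{itemize}
\item[(F2)] Suppose $X=0$. Then $N$ acts faithfully on $P/S$, and $y\mapsto\tau_y=(y*{})$ embeds $D$ in the space $L$ of $Q$-homomorphisms from the upper factor of type $V$ to the lower one. The $n$ weight coordinates $\tau_i\colon D\to\F$ are pairwise non-proportional.
\end{itemize}
Indeed, the kernel on $P/S$ lies in $C_D(M)$ and is trivial on $T$. By symmetry, the proportionality classes have equal sizes. If this size exceeded $1$, then $\dim D\leq1$ for $n=p$, and $\dim D\leq n/3$ for $n\geq3p$. Both contradict $\dim D\geq n-p+3-j$.

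\step{Step 2: $W$ has type $V$.}
Suppose that $W=U$ has type $U$, and write $A_0=W_1|W_2$. The action of $N_0$ on $X|U$ factors through the factor of type $U$ of $N_0$, which $H$ covers. For $h\in H$ and $y\in D$ we have $h*y=y*\pi(h)\in Y$. Hence $D\subseteq Y$, and $\pi(HD)\subseteq I+Y$.

The action of $N_0$ on $W_2|X$ is also determined by $H$. If $g\in N_0$ has $\pi(g)\in W_2|X$, then (\ref{C2}) gives $h*\pi(g)=\pi([h,g])\in X$. So $[h,g]\in HD$, and this vector is zero. Thus $W_2|X$ splits. The same argument splits $W_1|X$, and therefore $X=0$.

Now $P/S=W_1|W_2|U$, and (F2) applies. By the choice of $I$, the action of $N_0$ on $W_2|U$ is nontrivial. For $y\in D$, $g\in N_0$ and $v\in W_1$, formula (\ref{C1}) gives
\begin{equation}\label{yg}
[y,g]*v=-g*\tau_y(v).
\end{equation}
So $K=[M,D]$ is linearly trivial on $A_0$ and on $W_2|U$. It covers $W_2$, since $\pi([y,g])=\tau_y\pi(g)$ in $A_0$. By (\ref{yg}), $H$ is also trivial on $W_2|U$. Hence the action of $N_0$ on $W_2|U$ is a pairing $\delta\colon W_1\times W_2\to U$, with $\delta\neq0$.

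The kernel $K_1$ of $K$ on $A_0$ meets $D$ trivially. By Lemma~\ref{transl} it acts on $P/S$ by translations. So the linear action of $K$ on $P/S$ is a pairing $\delta'\colon W_2\times W_1\to U$, and (\ref{yg}) reads
$$\delta'(\tau_yv,v')=-\delta(v,\tau_yv').$$
Choose weight bases $v_i$ of $W_1$ and $w_i$ of $W_2$. By (F2), $\delta(v_i,w_l)=\delta'(w_i,v_l)=0$ for $i\neq l$, and $\delta'(w_i,v_i)=-\delta(v_i,w_i)$. Take $g\in N_0$ and $h\in K$ with images $v\in W_1$ and $w\in W_2$. Then $[g,h]$ acts on $P/S$ as the translation by $\delta(v,w)-\delta'(w,v)=2\delta(v,w)$. Thus $K_1=H\cong U$ lies in $N_0'$ and is central in $N_0$.

Write $\langle w,u\rangle=h*u\in S$ for $u\in U$. Apply (\ref{C1}) to $W_2|U|S$, and use that $[g,h]$ is central. For $w'\in W_2$ we get
$$2\langle w',\delta(v,w)\rangle=-\langle w,\delta(v,w')\rangle.$$
Put $u=\delta(v_i,w_i)\neq0$ and $l=i^{-2}$, and take $(v,w,w')=(v_i,w_i,w_l)$. If $l\neq i$, this gives $2\langle w_l,u\rangle=0$. If $l=i$, it gives $3\langle w_l,u\rangle=0$, and in that case $q=3$, so $p\neq3$. By symmetry $K*U=0$, and then $K$ is linearly trivial on $W_2|U|S$.

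So we may write $\langle v,u\rangle=g*u$, and for $v'\in W_1$ we have $[g,h]*v'=g*(h*v')$. This reads $2\langle v',\delta(v,w)\rangle=\langle v,\delta'(w,v')\rangle$. The same substitution gives $N_0*U=0$. Since $N_0/N_0'$ has only factors of type $V$, it follows that $S$ is a quotient of $P$, a contradiction.

\medskip
Now $A_0$ has one factor of each type, so $D$ acts trivially on it. Let $K_0$ be the kernel of $N$ on $A_0$, so that $D\leq K_0\leq HD$. Put $K=[K_0,M]$.

\step{Step 3: $K\neq1$.}
Suppose $K=1$. Then $K_0=D$ centralizes $M$, and $H$ acts nontrivially on $A_0$, fixing $0$. By (F1), $A_0=W_1|U$ with $W_1$ of type $V$. By (\ref{C2}), $[H,N_0]$ covers $U$. So $N_0/N_0'$ has exactly two factors, both of type $V$, and $J=[N_0',M]$ has the single nontrivial factor $U$. It follows that $X=N_0*U$.

We work in $P/Y=W_1|U|X|W$. By (F1), $D$ acts on $A$ by translations and is linearly trivial on $U|X|W$. Since $g*y=y*\pi(g)$ for $y\in D$, the group $D$ embeds in $X$, and $H*D=0$. By (\ref{cyc}), $|X:D|\leq p$. By (\ref{C2}), $H*U\subseteq D$ in $U|X$, because $[H,J]\leq D$.

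Choose weight bases $v_i$ of $W_1$ and $w_i$ of $W$, and a basis $u_i$ of $U$ with weights $i^{-1}$. Choose weight vectors $g_i,h_i$ of $N_0/\Phi(N_0)$, with $\pi(g_i)=v_i$ and $h_i$ coming from $H$. The linear action of $J$ on $U|X|W$ is a pairing $\gamma\colon U\times U\to W$. It is symmetric by (\ref{C2}), as $[J,J]\leq D$. Formula (\ref{C1}) gives, for $u\in U$,
\begin{equation}\label{gam}
\gamma(h_i*v_l,u)=h_i*(g_l*u)-g_l*(h_i*u).
\end{equation}
Here $h_i*v_l\in U$, and these vectors span $U$. The first term on the right can only send $u_l$ to a multiple of $w_i$, and the second can only send $u_i$ to a multiple of $w_l$.

We claim that $H*X=0$. Otherwise $h_i*x=c_i\epsilon(x)w_i$, where $\epsilon\colon X\to\F_p$ has kernel $D$ and all $c_i\neq0$. We may scale so that $\epsilon(g_l*u_l)=1$. By (\ref{gam}), $\gamma(h_i*v_l,u_l)=c_iw_i$ for $l\neq i$. If $h_i*v_i\neq0$, then (\ref{gam}) and symmetry would show that all the maps $\gamma(u,\cdot)$ are diagonal in our bases, which is false. So $h_i*v_i=0$.

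On $A/D=W_1|U|\F_p$ the group $J$ commutes with $N_0$. Hence, for $k\in J$ and $g\in N_0$, we have $\epsilon(k*\pi(g))=\epsilon(g*\pi(k))$. Take $k=[h_i,g_l]$ and $g=g_t$, and use (\ref{C1}). This gives
$$\epsilon(g_t*(h_i*v_l))=-\epsilon(g_l*(h_i*v_t)).$$
So if $h_i*v_l=\kappa u_t$ with $\kappa\neq0$, then $h_i*v_t=-\kappa u_l$, and $l,t\neq i$. Therefore $\kappa\gamma(u_t,u_l)=c_iw_i=-\kappa\gamma(u_l,u_t)$. This contradicts the symmetry of $\gamma$ and proves the claim.

Now the map (\ref{gam}) is a multiple of the matrix unit $u_i\mapsto w_l$. The weight spaces of $U$ are one-dimensional, so at most $n$ pairs $(i,l)$ give a nonzero map. If there is such a pair, then by symmetry these pairs form the graph of a permutation. The $n$ vectors $h_i*u_i$ are then independent in $D\otimes\F$, which is impossible. Hence $\gamma=0$.

Thus $J$ is linearly trivial on $U|X|W$, and $[k,g]*v=-g*(k*v)$ for $k\in J$, $g\in N_0$ and $v\in W_1$. The commutator map $J\times N_0\to D$ is bi-additive and $Q$-invariant. So, if $k_i$ is the weight vector of $J$ over $u_i$, only the commutators $[k_i,g_i]$ and $[k_i,h_i]$ can be nonzero. By the formula, each of them sends $v_i$ to a multiple of $w_i$ and kills the other $v_l$. As $\dim D<n$ and $D$ is faithful on $T$, symmetry shows that they vanish. Therefore $J$ is central in $N_0$, and $g*(k*v)=0$ for all $g$, that is, $k*v=0$ in $X$. Then $g*\pi(k)=k*\pi(g)=0$ in $X$, so $X=N_0*U=0$. This contradicts $D\neq1$.

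\medskip
So $K=[K,M]$ has a single nontrivial factor, of type $V$, and $H\leq K$.

\step{Step 4: $K$ acts trivially on $A$.}
Otherwise $K*A_0\neq0$ in $X$, since $K=[K,M]$. For $k\in K$ and $g\in N_0$ we have $\pi(g^{-1}kgk^{-1})=k*\pi(g)$ in $A$. So $1\neq[K,N_0]\leq C_D(M)$. By (F1), $A_0$ has a quotient of type $V$, and $[K,N_0]$ is linearly trivial on $A$. The latter means that $k*(g*x)=0$ in $A$. So $K$ pairs nontrivially with $A_0/(N_0*A_0)$, and $A_0$ also has a quotient of type $U$. Hence $N_0*A_0=0$.

All three nontrivial factors of $N_0$ now occur in $N_0/N_0'$, so $N_0'\leq D$. Lemma~\ref{diag} gives $\dim K*A_0\geq n$. Since $K*A_0$ is the image of $[K,N_0]\leq D$, this is a contradiction.

\step{Step 5: $X=0$.}
By Lemma~\ref{transl}, $K$ acts on $P/Y$ by translations. So $[K,N_0]\leq C_D(M)$ is trivial on $T$, and $[K,N_0]=1$. Thus $K$ is a minimal normal subgroup of type $V$, central in $N_0$. By (R), the pairing $K\times P\to Y$, $(k,x)\mapsto k*x$, is nonzero. It kills $N_0*P$. Hence $Y\neq0$, and $A_0=U|W_2$ has a quotient $U$ of type $U$.

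Suppose that $X\neq0$, so that $0<\dim X<n$. The action on $X|W$ gives $N_0/K$ an abelian quotient of type $V$, besides the quotient $U$. So $N_0'\leq KD$, and $[N_0',Q]$ is linearly trivial on $P/Y$. Let $N_1$ be the kernel of $\pi\colon N_0\to U$. It moves every nonzero element of $X$. It is linearly trivial on $A_0$, since otherwise $[N_1,N_0]$ would cover $W_2$.

Apply Lemma~\ref{diag} to $N_1$ on $A_0|X|W$, and to $N_0$ on $W_2|X|W$. It shows that $N_1*A_0=0$ and $N_0*W_2=0$ in $X$. So $A$ has a quotient $U|X$ on which $N_0$ acts linearly through $N_0/N_1\cong U$. This quotient splits, a contradiction.

\step{Step 6: the parity argument.}
By (F2), $D$ is elementary abelian and embeds in $L$, which is a free $\F_p[S/D]$-module of odd rank $\nu=n/p^j$. Since $[M,D]\leq K$, the maps $\tau_y$ commute with the linear action of $N_0$ on $P/S$. So $A_0$ has a quotient of type $V$ as well as one of type $U$, and $N_0*A_0=0$. Then $N_0'\leq K_0=KD$. As $N_0'$ and $K$ are linearly trivial on $P/S$, (F2) gives $N_0'\leq K$.

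Let $T_U$ be the part of $T$ of type $U$, and let $Z=I\cap S=N_0*I$. We have $K=H$, and $k*\pi(g)=g*\pi(k)$ for $k\in K$ and $g\in N_0$. Hence $Z=K*P=K*T_U\neq0$, and $K$ acts trivially on $P/I$. The abelian group $N_0/K$ acts on $P/I=A_0|(S/Z)$. So the resulting pairing $A_0\times A_0\to S/Z$ is symmetric. Therefore $S$ is generated by $Z$ and the $S$-components $s(g,u)$ of the vectors $g*u$, with $g\in N_0$ and $u\in T_U$. In particular $pS=0$.

An element $y\in D$ centralizes $K$ and fixes $T_U$. So
\begin{equation}\label{last}
y*Z=0,\qquad y*s(g,u)=[y,g]*u\in Z.
\end{equation}
If $Z\subseteq D$, then $I=KZ$ would lie in $N$ and act trivially on $P/I$. It would then be normal, contrary to (R). So $Z\not\subseteq D$.

Choose a nonzero $S$-invariant functional $\ell$ on $Z$. The pairing $\ell(k*u)$ between the simple modules $K$ and $U$ is nonzero and invariant, so it is non-degenerate. By (\ref{last}) and (F2), the homomorphism $y\mapsto\ell(y*\cdot)$ embeds $D$ in the dual of $S/Z$. Hence
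$$F=\{x\in S\mid\ell(y*x)=0\text{ for all }y\in D\}$$
is an $S$-submodule of dimension $j$. The map $\pi\colon D\to S/Z$ is an equivariant homomorphism. Therefore $(y,y')\mapsto\ell(y*y')$ is a bilinear form on $D$ that is invariant under conjugation by $S$. It is symmetric because $D$ is abelian. Its radical is $R=F\cap D$, and $|R|\leq|S:D+Z|$.

By (\ref{cyc}), $|S:D+Z|\leq p$ and $|Z:Z\cap D|=p$. The product of these indices is $p^j$. If $j=1$, then $S=D+Z$ and $R=0$. Otherwise $j=2$ and $\dim R\leq1$. In this case $R\neq0$, since otherwise the multiplicative group of $F$ would be cyclic of order $p^2$, contrary to (\ref{cyc}). In both cases
$$\dim D/R=r-2j+1,$$
which is even and greater than $n-p^j$.

Let $\phi$ generate $S/D$. As $D/R$ is a subquotient of $L$ of dimension greater than $n-p^j$, the element $\phi$ has exactly $\nu$ Jordan blocks on it. On the other hand, $\phi$ is an isometry of a non-degenerate symmetric form on $D/R$. So $\phi-\phi^{-1}$ is skew-adjoint and has even rank. Its kernel is the fixed space of $\phi$, of dimension $\nu$. Hence $\dim D/R\equiv\nu\equiv1\pmod2$. This contradiction completes the proofs of Proposition~\ref{caseiii} and Theorem~\ref{main}. $\qed$

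\section{Comments and questions}

If $p,q$ are odd and $a,b>1$, Theorem~\ref{main} shows that $\beta=f+1$ occurs exactly with $\alpha=e+1$ or $\alpha>e+a$. So the conditions on odd primes in Theorem~\ref{many} cannot be weakened in general.

\begin{example}{\rm
For $\alpha,\beta\geq1$, there is a simple left brace of order $3^\alpha5^\beta$ exactly when $\alpha\geq9$ and $\beta\geq5$, or the pair appears below.
$$\begin{array}{c|l}
\alpha&\beta\\\hline
4&11,\ \geq21\\
5&3,\ \geq5\\
6&5,\ \geq7\\
7&11,\ \geq13\\
8&11,\ 17,\ \geq19
\end{array}\qquad\qquad
\begin{array}{c|l}
\beta&\alpha\\\hline
2&13,\ \geq25\\
3&5,\ \geq9\\
4&13,\ \geq25
\end{array}$$}
\end{example}

The assumption that both primes are odd is used in the constructions of Proposition~\ref{models}, in (\ref{cyc}), and throughout Section~\ref{except}. We have not obtained the exact list for even orders.

\begin{problem}
For each odd prime $q$, decide the finitely many orders $2^\alpha q^\beta$ that Theorem~\ref{cofinite} leaves open.
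\end{problem}

For three or more primes, Theorem~\ref{many} gives only a sufficient condition.

\begin{problem}
Determine the orders of the finite simple left braces with at least three prime divisors.
\end{problem}

\end{document}
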